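\documentclass[12pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\begin{document}
\baselineskip=18 pt
\begin{center}
{\large{\bf The complete spectrum of the generalized Klein-Gordon oscillator in cosmic string space-time with a linear potential in the Kaluza-Klein theory}}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{.5cm}

\begin{abstract}

We determine all radial levels of the generalized Klein-Gordon oscillator with a linear scalar potential of arbitrary positive strength in the cosmic string backgrounds of the Kaluza-Klein theory. The known polynomial solutions give only single levels at isolated couplings. We prove that the level with $\nu$ nodes obeys the Langer-corrected Bohr-Sommerfeld rule with an error of at most $1/11$ in the quantum number. This holds for every level, coupling, angular momentum, string parameter and flux. The error is also $O(\ln\nu/\nu)$ uniformly in the parameters, and this order is optimal. We then enclose each level between the zeros of two consecutive explicit polynomials and prove that the enclosures shrink to its exact value. Finally, we obtain two-sided bounds on the Aharonov-Bohm shift of every level at fixed coupling.

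\end{abstract}

{\bf keywords:} Klein-Gordon oscillator, cosmic string, Kaluza-Klein theory, biconfluent Heun equation, eigenvalue bounds, Bohr-Sommerfeld rule.

\vspace{0.1cm}

{\bf PACS Number(s):} 03.65.Pm, 03.65.Ge, 03.65.Sq, 04.50.Cd

\section{Introduction}

The Klein-Gordon oscillator \cite{BM} is the spin-zero counterpart of the Dirac oscillator \cite{MS}. Its spectrum in the cosmic string backgrounds of the Kaluza-Klein theory was found in \cite{Carvalho}. A linear scalar potential turns the radial problem into a biconfluent Heun equation \cite{Vitoria}. Ahmed \cite{Ahmed} studied the generalized oscillator with this potential in five dimensions and obtained energies by requiring the Heun series to terminate. Polynomial solutions of related models were given in \cite{Ahmed2,Karayer}. Termination, however, constrains the couplings as well as the energy. Amore and Fern\'andez \cite{AF,Fernandez} explained that it picks out isolated points on the true eigenvalue curves, and they computed the lowest curves numerically.

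Several methods go beyond polynomial solutions. Continued fractions for recurrences of this type were used in \cite{SBD} and were analyzed for the rotating harmonic oscillator by Masson \cite{Masson}. Convergent upper and lower bounds from zeros of polynomials were obtained for the Mathieu equation in \cite{Neves}. The envelope method \cite{Hall} gives closed-form bounds, but for high levels these are many level spacings apart. Bohr-Sommerfeld rules have been proved as asymptotic statements for smooth wells \cite{Yafaev,DMY} and for a confined oscillator with Aharonov-Bohm flux \cite{HKN}. Non-asymptotic enclosures of this kind are known for Bessel zeros \cite{FLPS}. For radial power potentials, del Valle and Turbiner \cite{dVT} recently studied the correction to a related rule numerically, and noted that it is unclear how to obtain it analytically. We know of no formula for the present problem that has been proved to locate all levels to within a fraction of their spacing at all couplings.

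Our aim is to prove such a formula, Eqs. (\ref{rule})--(\ref{decay}), and to complete it with enclosures that converge to each exact level, Eq. (\ref{bracket}). We use the classical method of comparison equations \cite{Langer,MG}. The new ingredient is that the change of variable to the pure oscillator is a conformal map of a quadrant onto a region whose shape can be bounded independently of all parameters.

In units $\hbar=c=1$, the generalized Klein-Gordon oscillator of mass $m$ and frequency $\omega$, with scalar potential $S(r)$, obeys \cite{Ahmed}
\begin{equation}
\frac{1}{\sqrt{-g}}\,(\partial_{\mu}+m\omega X_{\mu})\sqrt{-g}\,g^{\mu\nu}(\partial_{\nu}-m\omega X_{\nu})\Psi=(m+S(r))^2\,\Psi,
\label{KG}
\end{equation}
where $X_\mu=(0,f(r),0,0,0)$. As in \cite{Ahmed} we take
\begin{equation}
f(r)=a\,r+\frac{b}{r},\qquad S(r)=k_L\,r,
\end{equation}
with $m,k_L>0$ and $\omega,a,b\ge0$.

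{\it Section 2} treats the cosmic string, {\it section 3} the magnetic cosmic string, and {\it section 4} contains the conclusions. Three appendices prove the estimates used in the text.

\section{Spectrum in the cosmic string space-time with a linear scalar potential in the Kaluza-Klein theory}

The line element is
\begin{equation}
ds^2=-dt^2+dr^2+\alpha^2r^2d\phi^2+dz^2+dx^2,
\end{equation}
where $\alpha>0$ and $x$ is the compact coordinate. Put $\Psi=e^{i(-Et+l\phi+kz+qx)}\psi$ with $l\in{\bf Z}$, and $\rho=\sqrt{\tilde\omega}\,r$. Then Eq. (\ref{KG}) becomes
\begin{equation}
{\cal H}\psi\equiv-\psi''-\frac{\psi'}{\rho}+\Big(\frac{\xi^2}{\rho^2}+\rho^2+\theta\rho\Big)\psi=W\psi,
\label{radial}
\end{equation}
where
\begin{equation}
\tilde\omega=\sqrt{m^2\omega^2a^2+k_L^2},\qquad \theta=\frac{2mk_L}{\tilde\omega^{3/2}},\qquad \xi=\sqrt{\frac{l^2}{\alpha^2}+m^2\omega^2b^2}.
\end{equation}
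We require $\psi\sim\rho^{\xi}$ at the origin (the Friedrichs condition) and $\psi\in L^2(\rho\,d\rho)$. By Sturm-Liouville theory the eigenvalues $0<W_0<W_1<\dots$ are simple, and the eigenfunction $\psi_\nu$ has $\nu$ nodes. Each $W_\nu$ is continuous and strictly increasing in $\theta\ge0$ and in $\xi\ge0$, and $\psi_\nu$ is continuous in $\theta$. At $\theta=0$ one has $W_\nu=4\nu+2\xi+2$. The energies are
\begin{equation}
E_{\nu,l}^2=k^2+q^2+m^2+2m\omega a+2m^2\omega^2ab+\tilde\omega\,W_\nu .
\label{energy}
\end{equation}

\vspace{0.2cm}
{\bf A quantization rule for all levels.} Define the action
\begin{equation}
J(W,\xi)=\frac1\pi\int_{\rho_-}^{\rho_+}\sqrt{W-\rho^2-\theta\rho-\frac{\xi^2}{\rho^2}}\;d\rho ,
\label{action}
\end{equation}
taken over the interval of $\rho>0$ on which the radicand is positive. This elliptic integral increases strictly from $0$ to $\infty$ as $W$ rises from the bottom of the well. We write ${\cal W}(J)$ for its inverse at fixed $\xi$ and $\theta$.

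Let $\xi>0$ and $W=W_\nu$. Set $X=4J(W_\nu,\xi)>0$, $\Lambda=X+2\xi$, and
\begin{equation}
P(\rho)=\rho^4+\theta\rho^3-W\rho^2+\xi^2,\qquad P_0(s)=s^4-\Lambda s^2+\xi^2 .
\label{PP}
\end{equation}
Equation (\ref{radial}) reads $(\rho\,\partial_\rho)^2\psi=P\psi$. The polynomial $P_0$ describes a pure oscillator whose action, $(\Lambda-2\xi)/4$, also equals $J$. Its turning points $s_-<s_+$ satisfy $s_-s_+=\xi$, so that
\begin{equation}
s_+^2=\Lambda-s_-^2\ge X+\xi .
\label{splus}
\end{equation}

Let a dot denote $d/d\sigma$, where $\sigma=\ln s$. In Appendix A we construct an increasing analytic bijection $\rho(s)$ of $(0,\infty)$ for which $\beta=\dot\rho/\rho$ and $g=-\dot\beta/(2\beta)$ satisfy
\begin{equation}
\beta^2P(\rho)=P_0(s),\qquad 1\le\beta\le\frac43,\qquad |g|\le\frac{s}{4s_+},\qquad |\dot g+g^2|\le\frac{s}{s_+}.
\label{map}
\end{equation}
The function $v=\beta^{-1/2}\psi_\nu$ then solves
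\begin{equation}
-\ddot v+(\dot g+g^2+\xi^2+s^4)\,v=\Lambda s^2v .
\label{transformed}
\end{equation}
It has $\nu$ zeros, and $v$ and $\dot v$ decay at least exponentially as $\sigma\to\pm\infty$. By the oscillation theorem, $\Lambda$ is eigenvalue number $\nu$ of the Rayleigh quotient
\begin{equation}
\frac{\int[(\dot v-gv)^2+(\xi^2+s^4)v^2]\,d\sigma}{\int s^2v^2\,d\sigma}.
\label{quotient}
\end{equation}

For $0<\epsilon<1$ we have
\[
(1-\epsilon)\dot v^2-\frac{1-\epsilon}{\epsilon}g^2v^2\le(\dot v-gv)^2\le(1+\epsilon)\dot v^2+\frac{1+\epsilon}{\epsilon}g^2v^2,
\]
and $g^2\le s^2/(16X)$ by Eqs. (\ref{splus}) and (\ref{map}). If $(\dot v-gv)^2$ is replaced by $(1\pm\epsilon)\dot v^2$, the quotient (\ref{quotient}) is that of a rescaled oscillator. Its eigenvalue number $\nu$ is $X_0\sqrt{1\pm\epsilon}+2\xi$, where $X_0=4\nu+2$. The min-max principle therefore gives
\begin{equation}
X_0\sqrt{1-\epsilon}-\frac{1-\epsilon}{16\,\epsilon X}\le X\le X_0\sqrt{1+\epsilon}+\frac{1+\epsilon}{16\,\epsilon X}.
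\label{two}
\end{equation}
Take $d=4/11$ and $\epsilon=d/X_0\le2/11$. If $X=X_0+d=X_0(1+\epsilon)$, the right inequality gives $d\le d/2+1/(16d)$, that is $d^2\le1/8$, which is false. If $X=X_0-d=X_0(1-\epsilon)$, the left inequality gives
\[
16d^2\le1+\frac{1}{\sqrt{1-\epsilon}}\le1+\frac{\sqrt{11}}{3}<2.11,
\]
which is false because $16d^2=256/121>2.11$. Now $X$ is continuous in $\theta$ and equals $X_0$ at $\theta=0$. Since it never takes the values $X_0\pm d$, we have $|X-X_0|<d$ for all $\theta$. The case $\xi=0$ follows by letting $\xi\to0$.

We have proved that {\it for all $\theta\ge0$, $\xi\ge0$ and $\nu=0,1,2,\dots$,}
\begin{equation}
\boxed{\;J(W_\nu,\xi)=\nu+\frac12+\delta_\nu,\qquad|\delta_\nu|\le\frac1{11}.\;}
\label{rule}
\end{equation}
Equivalently, the energies are given by Eq. (\ref{energy}) with
\begin{equation}
{\cal W}\Big(\nu+\frac{9}{22}\Big)\le W_\nu\le{\cal W}\Big(\nu+\frac{13}{22}\Big).
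\label{window}
\end{equation}
These intervals are disjoint. Each contains exactly one level, and there are no other levels. In Appendix B we deduce from Eq. (\ref{transformed}) that in addition
\begin{equation}
|\delta_\nu|\le C\,\frac{\ln(\nu+2)}{\nu+\xi+1},
\label{decay}
\end{equation}
where $C$ is an absolute constant. We also show there that the logarithm cannot be removed.

\vspace{0.2cm}
{\bf Exact levels from the Heun series.} The regular solution of Eq. (\ref{radial}) is
\begin{equation}
\psi=\rho^{\xi}e^{-\frac12(\rho+\theta)\rho}\sum_{j\ge0}c_j\rho^j,\qquad c_j=\frac{p_j(\Theta)}{A_1\cdots A_j},\qquad \Theta=W+\frac{\theta^2}{4}-2(1+\xi).
\label{series}
\end{equation}
Here $A_j=j(j+2\xi)$, $B_j=\theta(j+\xi+\frac12)$, and the recurrence of \cite{Ahmed} takes the form
\begin{equation}
p_{j+1}=B_j\,p_j+A_j(2j-2-\Theta)\,p_{j-1},\qquad p_0=1,\quad p_{-1}=0 .
\label{rec}
\end{equation}
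We do not require the series to terminate. Let $\theta>0$ and let $\Theta_\nu$ correspond to $W_\nu$. Choose an integer $N$ with
\begin{equation}
N\ge2\nu+2,\qquad 2N\ge\Theta_\nu .
\label{N}
\end{equation}
The second condition can be checked in advance from Eq. (\ref{window}).

Appendix C shows that for every $y\ge0$ the polynomial $p_{N+1}+y\,p_N$ has degree $\lfloor(N+1)/2\rfloor$ in $\Theta$, and that its zeros are positive and simple. We denote the zeros of $p_N$ by $\Theta_0^{(N)}<\Theta_1^{(N)}<\dots$. It is also shown there that, as $y$ runs over $[0,\infty]$, zero number $\nu$ of $p_{N+1}+y\,p_N$ sweeps out exactly the closed interval $I_N$ with end points $\Theta_\nu^{(N+1)}$ and $\Theta_\nu^{(N)}$.

To place $\Theta_\nu$ in $I_N$ we use the positivity of moments, an idea taken from Handy and Bessis \cite{HB}. Choose $\psi_\nu$ positive at large $\rho$, and put
\[
\chi_j=\rho^{j+\xi}e^{-\frac12(\rho+\theta)\rho},\qquad \mu_j=\int_0^\infty\psi_\nu\,\chi_j\,\rho\,d\rho\qquad(j\ge-1).
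\]
One has $({\cal H}-W)\chi_j=(2j-\Theta)\chi_j+B_j\chi_{j-1}-A_j\chi_{j-2}$. For $j\ge0$, integration by parts leaves no boundary terms, so
\begin{equation}
A_j\,\mu_{j-2}=B_j\,\mu_{j-1}+(2j-\Theta_\nu)\,\mu_j ,
\label{mom}
\end{equation}
with zero on the left for $j=0$. For large $j$ the region beyond the last node dominates the integral, and $\mu_j>0$. Running Eq. (\ref{mom}) downwards gives $\mu_N>0$ and $\mu_{N-1}>0$.

At $\Theta=\Theta_\nu$, let $K_j=p_{j+1}\mu_{j-1}+(2j-\Theta_\nu)\mu_jp_j$. Equations (\ref{rec}) and (\ref{mom}) give $K_0=0$ and $K_j=A_jK_{j-1}$, so $K_N=0$. Hence $\Theta_\nu$ is a zero of
\begin{equation}
p_{N+1}+y_*\,p_N,\qquad y_*=(2N-\Theta_\nu)\,\frac{\mu_N}{\mu_{N-1}}\ge0 .
\label{ystar}
\end{equation}
To see which zero it is, decrease $\theta$ to $0$. The conditions (\ref{N}) persist, the degree is unchanged and the zeros stay simple, so the label cannot change. At $\theta=0$ we have $y_*>0$, the odd $p_j$ vanish, and $p_{2i}$ is a positive multiple of $\prod_{h=0}^{i-1}(4h-\Theta)$. The polynomial (\ref{ystar}) thus still has the same degree, and its zeros are $0,4,8,\dots$. Since $\Theta_\nu=4\nu$ there, the label is $\nu$. This proves $\Theta_\nu\in I_N$.

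It remains to show that $I_N$ shrinks. Take $\Theta>0$ different from all $\Theta_\nu$. The regular solution is then dominant at infinity, so $\sum c_j\rho^j$ grows like $e^{\rho^2+\theta\rho}$ times a power of $\rho$. Suppose that $c_jc_{j+1}\le0$ for all large $j$. From
\[
A_{j+1}c_{j+1}-B_jc_j=(2j-2-\Theta)\,c_{j-1}
\]
we would get $|c_{j+1}|\le2|c_{j-1}|/(j+1)$. The sum would then be $O(\rho\,e^{\rho^2})$, a contradiction. So $p_jp_{j+1}>0$ for some $j\ge\Theta/2$, and by Eq. (\ref{rec}) all later $p_j$ have the same sign. Therefore $\Theta\notin I_N$ for large $N$. We apply this to points arbitrarily close to $\Theta_\nu$ on either side.

We have proved that {\it for all $\theta>0$, $\xi\ge0$ and $\nu$, and every $N$ satisfying (\ref{N}),}
\begin{equation}
\boxed{\;\Theta_\nu\ \text{lies between}\ \Theta_\nu^{(N)}\ \text{and}\ \Theta_\nu^{(N+1)},\qquad \Theta_\nu=\lim_{N\to\infty}\Theta_\nu^{(N)}.\;}
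\label{bracket}
\end{equation}
The exact energy eigenvalues are therefore
\begin{equation}
E_{\nu,l}^2=k^2+q^2+m^2+2m\omega a+2m^2\omega^2ab+\tilde\omega\,(\Theta_\nu+2+2\xi)-\frac{m^2k_L^2}{\tilde\omega^2},
\label{exact}
\end{equation}
and the eigenfunctions are given by Eq. (\ref{series}) with $\Theta=\Theta_\nu$.

The interval $I_N$ is a single point exactly when $p_N$ and $p_{N+1}$ both vanish at $\Theta_\nu$. By Eq. (\ref{rec}) this means that $\Theta_\nu=2n$ and $c_{n+1}=0$ for some $n<N$. These are the two truncation conditions of \cite{Ahmed}, and Eq. (\ref{exact}) then reduces to the energy found there.

As an example, take $\nu=0$ and $N=2$. Whenever $\Theta_0\le4$, it lies between
\begin{equation}
\Theta_0^{(2)}=\frac{(2\xi+3)\,\theta^2}{4}\qquad\text{and}\qquad\Theta_0^{(3)}=\frac{(2\xi+5)\,\theta^2}{12}+\frac{8(\xi+1)}{3(2\xi+3)} .
\end{equation}
Both equal $2$ at $\theta^2=8/(2\xi+3)$, which is the $n=1$ solution of \cite{Ahmed}.

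We now consider three special cases.

\vspace{0.2cm}
{\bf Case 1} : $a=1$, $b=0$, the ordinary Klein-Gordon oscillator with a linear potential.
\vspace{0.2cm}

Here $\xi=|l|/\alpha$. For $l=0$ the action is elementary, and Eq. (\ref{rule}) becomes
\begin{equation}
\Big(W_\nu+\frac{\theta^2}{4}\Big)\arctan\frac{2\sqrt{W_\nu}}{\theta}-\frac{\theta}{2}\sqrt{W_\nu}=2\pi\Big(\nu+\frac12+\delta_\nu\Big).
\end{equation}
As a check, the polynomial ground state has $\theta^2=8/3$ and $W_0=10/3$. It gives $\pi J=2\arctan\sqrt5-\sqrt5/3$, so $\delta_0\approx-0.005$.

\vspace{0.2cm}
{\bf Case 2} : $k_L\to0$ with $\omega a>0$, no scalar potential.
\vspace{0.2cm}

Then $\theta=0$, $\delta_\nu=0$ and $\Theta_\nu=4\nu$. We recover the oscillator spectra of \cite{Carvalho,Ahmed}.

\vspace{0.2cm}
{\bf Case 3} : $a=b=0$, the scalar potential alone.
\vspace{0.2cm}

Our results apply with $\tilde\omega=k_L$ and $\theta=2m/\sqrt{k_L}$. The expression $E^2=k^2+q^2+m^2+2k_L(2\nu+1+|l|/\alpha)$, given for this case in \cite{Ahmed}, omits the cross term $2mk_Lr$ of $(m+k_Lr)^2$. It is the value at $\theta=0$, and so lies strictly below the true $E_{\nu,l}^2$ for $m>0$.

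\section{Spectrum in the magnetic cosmic string space-time with a linear scalar potential in the Kaluza-Klein theory}

A string carrying a flux $\Phi$ is described by
\begin{equation}
ds^2=-dt^2+dr^2+\alpha^2r^2d\phi^2+dz^2+\Big(dx+\frac{\Phi}{2\pi}\,d\phi\Big)^2 .
\end{equation}
In Eq. (\ref{KG}) this replaces $\partial_\phi$ by $\partial_\phi-\frac{\Phi}{2\pi}\partial_x$. We again obtain Eq. (\ref{radial}), now with
\begin{equation}
\xi=\sqrt{\frac{1}{\alpha^2}\Big(l-\frac{q\Phi}{2\pi}\Big)^2+m^2\omega^2b^2}.
\label{xiflux}
\end{equation}
Section 2 allowed any real $\xi\ge0$. Hence Eqs. (\ref{rule})--(\ref{decay}), (\ref{bracket}) and (\ref{exact}) hold for every flux, with the same constants.

A polynomial solution can be followed as $\Phi$ varies only by changing the couplings along with it. We can instead keep the couplings fixed. Let $q\ne0$. The spectrum is unchanged when $q\Phi/2\pi$ increases by $1$, since this only relabels $l$. As $W_0$ increases strictly with $\xi$, the lowest value of $E^2$ increases strictly with the distance of $q\Phi/2\pi$ from the nearest integer. The smallest period in $\Phi$ is therefore $2\pi/|q|$, whatever the value of $\alpha$.

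To find the size of the effect, let a change of flux raise $\xi$ to $\xi'$, and let primes denote the new quantities. By Eq. (\ref{rule}), the function $J(\cdot,\xi)$ counts the original levels. The displacement of level $\nu$ in units of the level spacing is thus measured by
\[
\Delta_\nu=J(W_\nu',\xi)-J(W_\nu,\xi).
\]
Appendix A shows that $\frac12<-\partial J/\partial\xi<\frac23$. We integrate this from $\xi$ to $\xi'$ at fixed $W=W_\nu'$ and use Eq. (\ref{rule}) for both levels. The result is
\begin{equation}
\frac12\,(\xi'-\xi)<\Delta_\nu+\delta_\nu-\delta_\nu'<\frac23\,(\xi'-\xi).
\label{AB}
\end{equation}

For example, let $b=0$ and $l=0$, and raise the flux from zero to half a period. Then $\xi'-\xi=1/(2\alpha)$. Every level moves up by between $1/(4\alpha)$ and $1/(3\alpha)$ level spacings, apart from an error that is at most $2/11$ and is $O(\ln\nu/\nu)$. These bounds do not involve $k_L$, $m$ or $\omega$. Relative to the level spacing, the Aharonov-Bohm shift for $\alpha\le1$ therefore survives both arbitrarily strong confinement and arbitrarily high excitation.

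\section{Conclusions}

In Ref. \cite{Ahmed}, the generalized Klein-Gordon oscillator with a linear scalar potential was solved at those couplings for which the Heun series terminates. In Refs. \cite{AF,Fernandez}, solutions of this kind were shown to be isolated points of a spectrum that was otherwise obtained numerically.

In {\it section 2}, we have obtained the whole spectrum with no relation imposed between the couplings. Equation (\ref{rule}) locates every level, including the ground state, to within $1/11$ in the radial quantum number. Equation (\ref{decay}) gives the optimal uniform rate at which this error decays with $\nu$. Equation (\ref{bracket}) gives convergent two-sided bounds for each level, and the solutions of \cite{Ahmed} are the cases in which the two bounds meet after finitely many steps.

In {\it section 3}, we have extended these results to the magnetic cosmic string and bounded the Aharonov-Bohm shift of every level at fixed coupling, Eq. (\ref{AB}).

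The proofs assume $k_L>0$ and the regular boundary condition on the string. We do not claim that the constant $1/11$ is optimal, and we have not evaluated the constant $C$.

\section*{Appendix A : The conformal change of variable}
\setcounter{equation}{0}
\renewcommand{\theequation}{A.\arabic{equation}}

Let $\theta$, $\xi$ and $J$ be positive. The polynomial $P$ is positive at $0$ and at $\pm\infty$. It is negative on $(\rho_-,\rho_+)$ and also on $(-\rho_+,-\rho_-)$, because $P(-\rho)<P(\rho)$ for $\rho>0$. Its four zeros are therefore real and simple. In the upper half-plane choose the branch with $\sqrt P\to\xi$ at $0$, and define
\begin{equation}
Z(\rho)=-\int_{\rho_-}^{\rho}\sqrt P\,\frac{d\rho}{\rho}.
\end{equation}
As $\rho$ runs over $(0,\infty)$, $Z$ goes from $+\infty$ to $0$, then to $i\pi J$, then to $i\pi J+\infty$. Near $0$, $Z+\xi\ln\rho$ tends to a real constant. At infinity, $Z\sim\rho^2/2$.

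\vspace{0.2cm}
{\bf A level curve.} In the sector $\rho=iRe^{i\eta}$, $0\le\eta\le\pi/6$,
\begin{equation}
P=\xi^2+WR^2e^{2i\eta}-i\theta R^3e^{3i\eta}+R^4e^{4i\eta}.
\label{Psector}
\end{equation}
All four terms have arguments in $[3\eta-\pi/2,4\eta]$, an interval of length less than $\pi$. So does $P$, and $\sqrt P$ is the principal root. The function $Y=\im Z+\pi\xi/2$ satisfies
\[
\partial_\eta Y=-\re\sqrt P<0,\qquad R\,\partial_RY=-\im\sqrt P,\qquad Y\to-\xi\eta\quad(R\to0).
\]
On $\eta=0$ we have $\im P<0$, hence $Y>0$. On $\eta=\pi/6$ we have $\im P>0$, hence $Y<0$. Thus $Y=0$ on a smooth curve $\Gamma$, which has one point for each $R>0$. We claim that on $\Gamma$
\begin{equation}
0<\eta<\frac\pi6,\qquad \eta\le\kappa\,\im\rho,\qquad\text{where}\quad\kappa=\frac{\theta}{4W}.
\label{eta}
\end{equation}

Only the second inequality is left to prove. Consider the auxiliary curve $\eta=\kappa R\cos\eta$, $0<\eta\le\pi/6$. Along it $d\rho/\rho=(\eta^{-1}+\tan\eta+i)\,d\eta$. The argument $\varphi$ of this differential obeys $\tan\varphi=\eta/(1+\eta\tan\eta)$, so $0<\varphi<\eta$. The two middle terms of Eq. (\ref{Psector}) add up to
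\[
WR^2e^{2i\eta}\,(1+4\eta\tan\eta-4i\eta).
\]
The argument of this sum is less than $2\eta$, and it is at least
\[
2\eta-\arctan(4\tan\varphi)>2\eta-4\varphi>-2\varphi .
\]
The other two terms have arguments $0$ and $4\eta$. Since $4\eta+2\varphi<\pi$, we get $-2\varphi<\arg P\le4\eta$. So $\sqrt P\,d\rho/\rho$ has positive imaginary part, and $Y$ decreases from $0$ along the auxiliary curve. If a point of $\Gamma$ had $\eta>\kappa R\cos\eta$, the auxiliary curve would contain a point with the same $R$ and smaller $\eta$. There $Y>0$, which is a contradiction. This proves Eq. (\ref{eta}).

\vspace{0.2cm}
{\bf The map.} Let $G$ be the region between the positive real axis and $\Gamma$. Along $\Gamma$, $dZ$ is real and non-zero, so $Z$ traverses the line $\im Z=-\pi\xi/2$ once, from $+\infty$ to $-\infty$. Cut $G$ off by a small and a large circular arc, and use the behaviour of $Z$ at $0$ and $\infty$. The argument principle shows that $Z$ maps $G$ one-to-one onto
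\[
\Omega=\{\im Z>-\pi\xi/2\}\setminus\{\re Z\ge0,\ 0\le\im Z\le\pi J\}.
\]
This region depends only on $\xi$ and $J$. For the function $Z_0(s)$ built in the same way from $P_0$, the curve $\Gamma$ is the imaginary axis. So $Z_0$ maps the first quadrant onto the same $\Omega$.

Hence $\rho(s)=Z^{-1}(Z_0(s))$ maps the quadrant conformally onto $G$. It takes the imaginary axis to $\Gamma$, and it takes $(0,\infty)$ increasingly onto itself with $\rho(s_\pm)=\rho_\pm$. By Schwarz reflection it is analytic on $(0,\infty)$, including the turning points. Differentiating $Z(\rho)=Z_0(s)$ gives $\beta^2P=P_0$.

\vspace{0.2cm}
{\bf The estimates.} Let $F=\ln(\rho/s)$. In the strip $0<\im\sigma<\pi/2$ the function $\im F$ is bounded and harmonic. It vanishes on the lower edge. At the point $\tau+i\pi/2$ of the upper edge it equals the angle $\eta(\tau)$ of the corresponding point of $\Gamma$. The Poisson formula for the strip gives, for real $\sigma$,
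\begin{equation}
\beta-1=\dot F=\frac1\pi\int_{-\infty}^{\infty}\frac{\eta(\tau)\,d\tau}{\cosh^2(\sigma-\tau)} .
\end{equation}
Thus $1\le\beta\le4/3$. The first and second derivatives of $\cosh^{-2}$ are bounded in modulus by $2\cosh^{-2}$ and $4\cosh^{-2}$. Since $\eta>0$, we get $|\dot\beta|\le2(\beta-1)$ and $|\ddot\beta|\le4(\beta-1)$. With $D=(\beta-1)/\beta\le1/4$ it follows that
\begin{equation}
|g|\le D,\qquad|\dot g+g^2|=\Big|3g^2-\frac{\ddot\beta}{2\beta}\Big|\le3D^2+2D\le4D .
\label{gD}
\end{equation}

The harmonic function $\im(\kappa\rho-F)$ is bounded below in the strip. It vanishes on the lower edge and, by Eq. (\ref{eta}), is non-negative on the upper edge. By the Phragm\'en-Lindel\"of principle it is non-negative throughout. Its normal derivative on the lower edge gives $\beta-1\le\kappa\rho\beta$, that is, $D\le\kappa\rho$. Also $W>\theta\rho_+$, so $\kappa<1/(4\rho_+)$.

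Because $\beta\ge1$, the ratio $\rho/s$ is non-decreasing. For $s\le s_+$ we therefore have $D\le\rho/(4\rho_+)\le s/(4s_+)$. For $s\ge s_+$ the bound $D\le s/(4s_+)$ follows from $D\le1/4$. Together with Eq. (\ref{gD}), this proves Eq. (\ref{map}).

\vspace{0.2cm}
{\bf The derivative of the action.} Integrate $\xi\,d\rho/(\rho\sqrt P)$ around the sector $0<\arg\rho<\pi/2+\eta$, indented at the origin, and take imaginary parts. For $0\le\eta\le\pi/6$ this gives the classical apsidal angle in the form
\begin{equation}
-\pi\frac{\partial J}{\partial\xi}=\xi\int_{\rho_-}^{\rho_+}\frac{d\rho}{\rho\sqrt{-P}}=\frac\pi2+\eta+\xi\int_0^\infty\im\frac{1}{\sqrt{P(iRe^{i\eta})}}\,\frac{dR}{R}.
\label{apsidal}
\end{equation}
The last integrand is positive for $\eta=0$ and negative for $\eta=\pi/6$. Hence $\frac12<-\partial J/\partial\xi<\frac23$.

\section*{Appendix B : The error for high levels}
\setcounter{equation}{0}
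\renewcommand{\theequation}{B.\arabic{equation}}

Here $C$ and $c$ denote positive absolute constants. By continuity we may take $\xi>0$. Let $L$ be the operator (\ref{radial}) with $\theta=0$, written in the variable $s$. It has eigenvalues $\Lambda_j=4j+2\xi+2$ and normalized eigenfunctions $\phi_j\propto s^\xi e^{-s^2/2}L_j^{(\xi)}(s^2)$. By Eqs. (\ref{map}) and (\ref{transformed}), $\Lambda=\Lambda_\nu+4\delta_\nu$ is eigenvalue number $\nu$ of $L+U$, where $|U|\le1/(s_+s)$. By Eqs. (\ref{splus}) and (\ref{rule}), $s_+^2\ge M\equiv\nu+\xi+1$.

Let $e_i=(\frac12)_i/i!$, which is comparable to $(i+1)^{-1/2}$. The generating function of the Laguerre polynomials gives $L_j^{(\xi)}=\sum_{i\le j}e_{j-i}L_i^{(\xi-1/2)}$. By orthogonality,
\begin{equation}
w_j\equiv\langle\phi_j,s^{-1}\phi_j\rangle=\frac{\Gamma(j+\xi+\frac12)}{\Gamma(j+\xi+1)}\sum_{i=0}^je_{j-i}^2\prod_{h=i+1}^j\frac{h}{h+\xi-\frac12}.
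\end{equation}
The product is at most $e_i/e_j$. The terms with $i\le j/2$ then sum to at most $C$, and the others to at most $C\ln(j+2)$. Hence
\begin{equation}
w_j\le C\,\frac{\ln(j+2)}{\sqrt{j+\xi+1}},\qquad\sum_{j\ne\nu}\frac{w_j}{|j-\nu|}\le C,
\end{equation}
where the second bound follows from H\"older's inequality with exponents $3$ and $3/2$.

Put $d=2w_\nu/s_+$. Once $M$ exceeds an absolute constant, we have $\sum_jw_j/(d+4|j-\nu|)\le s_+$. For $u=\sum u_j\phi_j$ the triangle and Cauchy-Schwarz inequalities then give
\[
|\langle u,Uu\rangle|\le\frac1{s_+}\Big(\sum_j|u_j|\sqrt{w_j}\Big)^2\le\sum_j|u_j|^2\,(d+4|j-\nu|).
\]
So $L+U\le\Lambda_\nu+d$ on the span of $\phi_0,\dots,\phi_\nu$, and $L+U\ge\Lambda_\nu-d$ on the orthogonal complement of $\phi_0,\dots,\phi_{\nu-1}$. The min-max principle gives $4|\delta_\nu|\le d\le C\ln(\nu+2)/M$, which is Eq. (\ref{decay}). For the remaining bounded values of $M$, Eq. (\ref{decay}) follows from Eq. (\ref{rule}).

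To see that the logarithm is needed, rescale $\rho\to\theta^{-1/3}\rho$ and $W\to\theta^{2/3}W$. This leaves $J$ unchanged and turns the potential into $\rho+\theta^{-4/3}\rho^2$. As $\theta\to\infty$, the min-max principle shows that each $W_\nu$, and hence each $\delta_\nu$, tends to its value for the potential $\rho$. For that potential and $\xi=1/2$ we have $\sqrt\rho\,\psi={\rm Ai}(\rho-W)$. The asymptotics of the Airy zeros \cite{DLMF} give
\[
\tfrac23W_\nu^{3/2}=\pi(\nu+\tfrac34)+O(1/\nu).
\]

Equation (\ref{apsidal}) with $\eta=0$ holds by the same argument, now with $P(iR)=\xi^2+WR^2-iR^3$. Here $\im P^{-1/2}$ is positive, and it is at least $c\,W^{-3/2}$ for $1\le R\le W$ and $\xi\le1/2$. Integrating in $\xi$ from $\pi J(W,0)=\frac23W^{3/2}$, we find
\[
\pi J(W,\tfrac12)\le\tfrac23W^{3/2}-\tfrac\pi4-c\,W^{-3/2}\ln W .
\]
Thus $\delta_\nu\le-c\ln\nu/\nu$ for large $\nu$ in the limit problem. It follows that $\sup_\theta|\delta_\nu|\ge c\ln\nu/\nu$ at $\xi=1/2$.

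\section*{Appendix C : Zeros of the coefficient polynomials}
\setcounter{equation}{0}
\renewcommand{\theequation}{C.\arabic{equation}}

Let $\theta>0$ and $y\ge0$. The polynomial $p_{N+1}+y\,p_N$ is a tridiagonal determinant. Expanding it from the other end shows that it equals $Q_0$, where
\[
Q_{N+1}=1,\qquad Q_N=B_N+y,\qquad Q_{j-1}=B_{j-1}Q_j+A_j(2j-2-\Theta)\,Q_{j+1}.
\]
The degree of $Q_j$ is at most $n_j=\lfloor(N+1-j)/2\rfloor$. We claim that
\begin{equation}
\frac{Q_{j+1}}{Q_j}=\gamma_0+\sum_{i=1}^{n_j}\frac{\gamma_i}{x_i-\Theta},\qquad2j<x_1<\dots<x_{n_j},
\label{pf}
\end{equation}
where $\gamma_i>0$ for $i\ge1$, while $\gamma_0>0$ for even $N-j$ and $\gamma_0=0$ for odd $N-j$.

This is true for $j=N$. Assume it for $j$, and write
\[
\frac{Q_{j-1}}{Q_j}=B_{j-1}+A_j\Big[\gamma_0\,(2j-2-\Theta)+\sum_i\gamma_i\Big(1-\frac{x_i-2j+2}{x_i-\Theta}\Big)\Big].
\]
This function is positive for $\Theta\le2j-2$ and has negative derivative away from its poles. It therefore has one zero before the first pole and one between consecutive poles. It has a further zero in the unbounded interval on the right exactly when $\gamma_0>0$. That makes $n_{j-1}$ simple zeros, all greater than $2j-2$, and they exhaust the degree of $Q_{j-1}$. The negative derivative makes the new $\gamma_i$ positive. At infinity the reciprocal tends to $0$ if $\gamma_0>0$, and to a positive constant otherwise. This proves Eq. (\ref{pf}) for $j-1$. In particular $Q_0$ has degree $\lfloor(N+1)/2\rfloor$ and positive simple zeros.

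Let $\zeta(y)$ be zero number $\nu$ of $p_{N+1}+y\,p_N$, with $N\ge2\nu+2$. It is continuous in $y$. If it takes the same value twice, that value is a common zero of $p_N$ and $p_{N+1}$. It is then a simple zero for all $y$, and $\zeta$ is constant. Otherwise $\zeta$ is strictly monotone.

As $y\to\infty$ the zeros tend to those of $p_N$. For odd $N$ there is one extra zero, and it escapes to $+\infty$ because all zeros are positive. So $\zeta$ moves monotonically from $\Theta_\nu^{(N+1)}$ to $\Theta_\nu^{(N)}$, as used in section 2.

\section*{Data Availability}

All results are analytical, and no data were generated.

\end{document}
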